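# Near-Optimal Tunneling Spectroscopy of Circuit Lattices with a Frequency-Comb Probe

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a logarithmic factor, how many experimental shots tunneling spectroscopy requires. Consider a local quasi-particle or quasi-hole spectrum divided into $K$ bins over a bandwidth $W$, and a probe with coupling $g$, duration $t_p$ and $D$ readout outcomes. We prove that a total error $\epsilon$ requires, in the worst case, of order $(K/\epsilon^2)\max\{1,\,W/(g^2t_p),\,K/D\}$ shots, even with ancillas and feedback. A tapered comb of initially empty probe modes attains this limit within a factor $O(\log^2(1/\epsilon))$, for any lattice size, interaction and decoherence. Up to that factor, the comb needs $K$ times fewer shots than frequency scanning. It also matches quantum-clock algorithms without gates and at a coupling $\sqrt K$ times weaker.

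## I. Introduction

Tunneling spectroscopy reveals the excitations of a quantum material by adding or removing one particle at a chosen position and energy. In a quantum simulator, each measurement consumes a freshly prepared many-body state. The number of preparations, or shots, therefore decides which spectra can be measured.

Following proposals for cold atoms [1,2], Du, Guo, López and Ma realized the technique in a superconducting Bose-Hubbard lattice [3]. They scan a narrow-band particle source or drain through the spectrum, and extract each weight from an exponential fit at weak coupling. Granet *et al.* measure all momenta in parallel, but one frequency at a time and with a finite-coupling bias [4]. Ramsey methods likewise measure one delay at a time [5]. Phase estimation samples the whole spectrum, at the price of controlled many-body evolution [6]. Shen *et al.* recently removed that requirement with a clock register that controls when a local operator is inserted [7], a construction related to the operator Fourier transform [8]. Their circuit needs a controlled gate in every time step of order $1/W$. These works leave open what is achievable with the much weaker couplings of a tunneling probe.

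In this work, we answer that question with nearly matching upper and lower bounds. We couple one site to a comb of probe frequencies and show that a triangular taper makes the back-action bound independent of the number of tones. A few coupling strengths then suffice to remove the bias. We also prove that no other tunneling probe does substantially better. All results are analytical, and the proofs are in the Supplemental Material (SM).

## II. Local spectra and their measurement cost

Let $H$ describe the lattice together with any environment, and let $\psi$ be their initial state, purified if necessary. We set $\hbar=1$. The probed site $i$ holds at most $n_{\max}$ particles. We take $A=a_i^\dagger/\sqrt{n_{\max}}$ for quasi-particles and $A=a_i/\sqrt{n_{\max}}$ for quasi-holes, so that $\|A\|\le1$, and write $A(t)=e^{iHt}Ae^{-iHt}$.

The bins are centered at $\omega_j=\omega_0+j\eta$, $j=0,\dots,K-1$, and span $W=K\eta$. Resolving them takes a time $T=2\pi/\eta$. A shot lasts $t_p=qT$, for any positive integer $q$, and consists of blocks $\alpha=1,\dots,q$ of length $T$. The binned spectrum is

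$$
s_j=\frac1q\sum_\alpha\|\Phi_{j\alpha}\|^2,\qquad \Phi_{j\alpha}=\frac1T\int_{(\alpha-1)T}^{\alpha T}e^{-i\omega_jt}A(t)\psi\,dt. \tag{1}
$$

For a stationary state with excitation spectrum $I(\omega)$, this is the Fourier-limited spectrum of Ref. [3]:

$$
s_j=\int d\omega\,I(\omega)\,\mathrm{sinc}^2[(\omega-\omega_j)T/2]. \tag{2}
$$

For an eigenstate, $I(\omega)=\sum_n|\langle\phi_n|A|\psi\rangle|^2\delta(E_n-E_\psi-\omega)$, where $H\phi_n=E_n\phi_n$. The task is to produce estimates with $\mathbb E\sum_j|\hat s_j-s_j|\le\epsilon$ for every $H$ and $\psi$.

A *tunneling protocol* couples the site to a probe through

$$
V(t)=A\,B^\dagger(t)+A^\dagger B(t),\qquad \|B(t)\|\le g,\qquad 0\le t\le t_p. \tag{3}
$$

The probe is any quantum system under any control, including intermediate measurements and feedback. A shot ends with a measurement of the probe and, if desired, of the total particle number $N$. The record of a shot takes at most $D$ values, where $2\le D\le\infty$. Each shot may depend on earlier records, but no quantum state is carried between shots.

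**Main result.** Let $M^*$ be the least number of shots with which a tunneling protocol solves the task. For even $K$ and $0<\epsilon\le1/25$,

$$
\frac{M_0}{2048}\le M^*\le324\,(2r-1)^2M_0, \tag{4}
$$

where

$$
M_0=\frac K{\epsilon^2}\max\Big\{1,\frac1\nu,\frac KD\Big\},\qquad \nu=\frac{2\pi g^2t_p}{W}. \tag{5}
$$

Here $r$ is the least positive integer with $4^r r!\ge8e/\epsilon$, so $r=O(\log(1/\epsilon)/\log\log(1/\epsilon))$. Odd $K$ changes only the constants, which we have not optimized.

The parameter $\nu$ is the golden-rule number of tunneling events per shot for a flat spectrum of unit weight. Equation (5) thus calls for about $K/\epsilon^2$ frequency-resolved events. In the worst case a shot supplies at most about one useful event, and fewer if the coupling or the readout is limited.

## III. Spectroscopy with a frequency-comb probe

Parametric modulation at the sum or difference of a transmon and a resonator frequency creates a particle source or drain [3]. We apply $2m-1$ such tones at once, each addressing its own empty mode, with $1\le m\le K$. In the interaction picture, comb position $w$ corresponds to

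$$
B(t)=\frac1T\sum_{j\in\mathbb Z}\sqrt{\frac{\lambda\tau_{wj}}q}\;e^{i\omega_jt}\,b_{j\alpha},\qquad \tau_{wj}=\max\Big\{0,\,1-\frac{|j-wm|}m\Big\}, \tag{6}
$$

for $t$ in block $\alpha$. Each block uses fresh or reset modes $b_{j\alpha}$, and $\lambda$ is a dimensionless strength. The positions $w=0,\dots,\lceil(K-1)/m\rceil$ number at most $3K/m$. They satisfy $\sum_w\tau_{wj}=1$ throughout the band. We record the number $X_j$ of photons created by tone $j$.

Our bounds hold both for linear modes and for a *blockaded* probe that accepts at most one photon per shot. The blockaded probe has $\|B\|^2=\lambda m/(qT^2)$ and $2m$ outcomes, so it belongs to the class of Eq. (3). The bounds also extend to continuously operated lossy resonators, with a Lorentzian-broadened line shape (SM Sec. A.3).

### A. Particle and hole spectra at finite coupling

The pulse area $\|B\|t_p=\sqrt{\lambda mq}$ can be large, so it cannot serve as an expansion parameter. The back-action is instead controlled by the time integral of the probe correlation function. With the triangular taper, the modulus of that function is a Fejér kernel, whose integral does not depend on $m$.

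Let $Q_j(\lambda)=\lambda^{-1}\sum_w\mathbb E_w[X_j]$ be the normalized signal. In SM Sec. A we prove, for every $\lambda>0$,

$$
Q_j(\lambda)=s_j+\sum_{n\ge1}Q_{j,n}\lambda^n,\qquad \sum_j|Q_{j,n}|\le\frac{2^n}{n!}, \tag{7}
$$

$$
\sum_{w,j}\mathbb E_w[X_j^2]\le\lambda(1+\lambda)e^{2\lambda}. \tag{8}
$$

Both bounds are summed over the entire spectrum. They include saturation, reabsorption and multi-particle transitions, and they need neither a gap nor resolved lines.

To remove the bias, we measure at $r$ strengths

$$
\lambda_k=\lambda_0\cos^2\frac{k\pi}{2r-1},\qquad k=0,\dots,r-1,\qquad \lambda_0\le\tfrac12,
$$

and extrapolate $Q_j$ polynomially to zero. With at most $S+r$ shots per comb position, the error for any $r\ge1$ obeys (SM Sec. B)

$$
\mathbb E\sum_j|\hat s_j-s_j|\le\frac{4e}{r!}\Big(\frac{\lambda_0}2\Big)^r+(2r-1)\sqrt{\frac{4.1\,K}{\lambda_0S}}. \tag{9}
$$

For example, four strengths with $\lambda_0=1/2$ give a total bias below $0.002$ on any lattice. Once the first term is at most $\epsilon/2$, the task is solved with

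$$
M\le54\,(2r-1)^2\frac{K^2}{m\lambda_0\epsilon^2} \tag{10}
$$

shots. The choices $m=\min\{K,\lfloor D/2\rfloor\}$ and $\lambda_0=\min\{1/2,\nu K/m\}$ give the upper bound in Eq. (4). If $\lambda_0\le\epsilon^\gamma$ for a fixed $\gamma>0$, a constant $r$ suffices and the comb is optimal up to a constant factor.

### B. Imaging the excitations

The same shots give spatial information. Suppose a lattice observable $O$ with $\|O\|\le1$ is measured at the end, with outcome $o$. If we replace $X_j$ by $oX_j$, Eq. (9) holds unchanged for

$$
s_j[O]=\frac1q\sum_\alpha\langle\Phi_{j\alpha}|O(t_p)|\Phi_{j\alpha}\rangle. \tag{11}
$$

With site-resolved readout, one data set therefore gives the weighted density profile of the excitations in every bin. The error bound applies to each site separately. This extends the imaging of Ref. [3] to continua and degenerate lines.

Relative phases are also accessible. Coupling the comb to two sites realizes $A=(a_i^\dagger+e^{i\varphi}a_{i'}^\dagger)/(2\sqrt{n_{\max}})$, which again has norm at most one. By the polarization identity, four values of $\varphi$ determine the complex cross-spectrum of the two sites.

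### C. Limits on all tunneling probes

Two families of systems give the lower bound in Eq. (4).

The first is a two-level site whose frequency is set by a static random variable in its environment. For this family, any measurement with $D$ outcomes per shot, at any coupling, needs (SM Sec. C.2)

$$
M\ge\frac{K^2}{32\,\min\{D,K\}\,\epsilon^2}. \tag{12}
$$

Population readout has $D=2$ here. Frequency scanning with this readout therefore needs of order $K^2/\epsilon^2$ shots, however the detunings are chosen and the data are fitted. The same holds for single-qubit Ramsey and Hadamard tests.

The second family consists of empty hard-core Bose-Hubbard chains, with site-dependent energies and nearest-neighbor tunnelings, probed at one end. We vary the relative weights of neighboring bins. For every protocol of the form (3), the Fisher information per shot, summed over these parameters, satisfies (SM Sec. C.3)

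$$
\mathcal F\le32\nu+2064\nu^2. \tag{13}
$$

At weak coupling, no control of the probe extracts information faster than a constant times the golden-rule rate. This gives the term $1/\nu$ in Eq. (5). By particle-hole symmetry, both lower bounds also hold for quasi-hole spectra, with the empty chain replaced by the $n=1$ Mott state.

## IV. Discussion and Outlook

The table compares methods at $t_p=T$, omitting constants.

| Method | Coupling $g$ | Shots |
|---|---|---|
| Scanning at leading order [Eq. (9), $m=r=1$] | $\sqrt\epsilon\,W/K$ | $K^2/\epsilon^3$ |
| Any method with $O(1)$ outcomes per shot | any | at least $K^2/\epsilon^2$ |
| Histogram of clock samples [7] | $W$ or more | $K/\epsilon^2$ |
| Comb with $2m-1$ tones | $\sqrt m\,W/K$ | $r^2K^2/(m\epsilon^2)$ |
| Full comb, $m=K$ | $W/\sqrt K$ | $r^2K/\epsilon^2$ |

The clock entry refers to a lattice that keeps evolving while the gates act. If those gates are weakened to a coupling $g$, each clock branch interacts for one step only. It then tunnels with probability at most $(2\pi g/W)^2=\nu/K$, which is $K$ times below the golden-rule scale reached by the comb. Equation (4) further shows that a coupling of order $W/\sqrt K$ is necessary for $O(K/\epsilon^2)$ shots of duration $T$. The lower bound of Ref. [7] concerns measurements on copies of the clock state, whereas ours also optimizes over the probe and its dynamics.

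Several ingredients have precedents. Weakly coupled sensor modes are a standard way to compute emission spectra [9], and spectral photon counting is optimal for weak classical noise [10]. For classical fields, multiplexing with ancilla modes gives optimal speedups [11], and broadband limits have been related to frequency-integrated Fisher information [12]. A classical signal is not disturbed by its probe. The new elements here are the back-action bounds (7)–(8) and the information bound (13) for a quantum lattice, which together give Eq. (4).

The bands studied in Ref. [3] span about $W/2\pi=600$ MHz. A resolution $\eta/2\pi=1.5$ MHz gives $K=400$ and $T\approx0.67\,\mu$s. At $\lambda_0=1/2$ and $q=1$, the strongest tone has coupling $2\pi\times0.17$ MHz, below the $2\pi\times0.25$ MHz used there. Nine modes reduce 400 detunings to 81 comb positions. The full comb would need 799 modes and a total coupling of $2\pi\times3.4$ MHz, while a clock would need a controlled gate every 1.7 ns. Parametric access to multimode cavities and multimode photon blockade have both been demonstrated [13,14].

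The main practical requirement is photon counting with few dark counts (SM Sec. A.3). Our lower bounds are worst-case statements, so prior knowledge of the spectrum can reduce the cost. Equation (13) does not cover site-resolved readout of the whole chain, or quantum memory shared between shots. Those extensions remain open, as does the question of whether the factor $r^2$ is necessary.

---

# Supplemental Material

We repeatedly use Bessel's inequality for vector-valued functions. If the $\Omega_k$ are distinct points of a grid with spacing $2\pi/P$, and $\mathcal I$ is an interval of length at most $P$, then

$$
\sum_k\Big\|\int_{\mathcal I} e^{\pm i\Omega_kt}v(t)\,dt\Big\|^2\le P\int_{\mathcal I}\|v(t)\|^2dt. \tag{S1}
$$

We also use the Fejér kernel

$$
F_m(x)=\sum_{|n|<m}\Big(1-\frac{|n|}m\Big)e^{inx}=\frac{\sin^2(mx/2)}{m\sin^2(x/2)}.
$$

It satisfies $0\le F_m\le m$ and has mean one over a period.

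## A. Back-action of the comb

We adapt the Dyson–Wick bound for Gaussian baths [15]. The additional step is to isolate the detected photon and sum over its frequency with Eq. (S1), which avoids a factor $K$.

### A.1 Probe correlations

Let $h(t,s)=1/(qT^2)$ if $t$ and $s$ lie in the same block, and $h=0$ otherwise. Define

$$
C_j(t,s)=e^{i\omega_j(t-s)}h(t,s),\qquad C^w=\sum_j\tau_{wj}C_j.
$$

The only nonzero vacuum contraction is $\langle B(t)B^\dagger(s)\rangle=\lambda C^w(t,s)$. We need two properties of these kernels, with all integrals taken over $[0,t_p]$.

**(i)** The moduli $|C^w|=F_m(\eta(t-s))\,h$ and $|C_j|=h$ are independent of $w$ and $j$. Each has double integral at most one, because $F_m$ has mean one.

**(ii)** If $\|u(t)\|\le1$, $\|v(s)\|\le1$ and $\|O\|\le1$, then

$$
\sum_j\Big|\iint C_j(t,s)\,\langle u(t)|O|v(s)\rangle\,dt\,ds\Big|\le1. \tag{S2}
$$

To prove (ii), write the double integral as $q^{-1}\sum_\alpha\langle\hat u_{j\alpha}|O|\hat v_{j\alpha}\rangle$, where $\hat u_{j\alpha}=T^{-1}\int_\alpha e^{-i\omega_jt}u(t)\,dt$. Equation (S1) gives $\sum_j\|\hat u_{j\alpha}\|^2\le1$, and likewise for $v$. The Cauchy–Schwarz inequality then gives Eq. (S2).

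### A.2 Expansion to all orders

**Linear modes.** Let $U$ be the interaction-picture propagator. We expand

$$
\mathbb E_w[oX_j]=\sum_\alpha\langle\psi,0|U^\dagger O(t_p)\,b_{j\alpha}^\dagger b_{j\alpha}U|\psi,0\rangle
$$

on the contour formed by a forward branch ($U$) and a backward branch ($U^\dagger$). The Dyson series converges absolutely. Indeed, its $n$th term applied to the vacuum contains at most $n$ photons and has norm at most $(\mathrm{const})^n/\sqrt{n!}$.

By Wick's theorem, $b_{j\alpha}$ contracts with a forward vertex at some time $s$, and $b_{j\alpha}^\dagger$ with a backward vertex at some time $t$. The other vertices form pairs $(z_a,z_a')$, with $z_a$ later than $z_a'$ on the contour. Each pair inserts $A^\dagger(z_a)$ and $A(z_a')$. Hence

$$
\mathbb E_w[oX_j]=\lambda\tau_{wj}\sum_{n\ge0}\frac{\lambda^n}{n!}\int\prod_{a=1}^n\big[dz_a\,dz_a'\,\sigma_aC^w(z_a,z_a')\big]\iint dt\,ds\,C_j(t,s)\,\langle u(t)|O(t_p)|v(s)\rangle. \tag{S3}
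$$

The sign $\sigma_a$ is $-1$ for a pair on one branch and $+1$ otherwise. The vector $v(s)$ results from applying $A(s)$ and the forward insertions to $\psi$ in time order. The vector $u(t)$ results in the same way from $A(t)$ and the adjoints of the backward insertions. Both have norm at most one, and neither depends on $w$ or $j$.

The $n=0$ term is $\lambda\tau_{wj}s_j[O]$. For general $n$, we fix the pair times, take absolute values, and sum over $w$ and $j$:

- By (i), the moduli of the pair factors do not depend on $w$, so we may use $\sum_w\tau_{wj}\le1$.
- By (ii), the sum over $j$ is then at most one.
- Each pair integrates to at most $\frac12\cdot4=2$, since there are four branch assignments and contour ordering keeps half of the domain.

The coefficient of $\lambda^{n+1}$ therefore has absolute sum at most $2^n/n!$. This proves Eq. (7) and its version with $O$. Taking $O=1$ gives $\sum_{w,j}\mathbb E_w[X_j]\le\lambda e^{2\lambda}$.

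The factorial moment $\mathbb E_w[X_j(X_j-1)]$ is the expectation of $\sum_{\alpha,\alpha'}b_{j\alpha}^\dagger b_{j\alpha'}^\dagger b_{j\alpha'}b_{j\alpha}$. Its expansion is Eq. (S3) with one more factor $\lambda\tau_{wj}\iint dt'ds'\,C_j(t',s')$ and the corresponding insertions. We fix $t'$ and $s'$ along with the pair times, and use $|C_j|=h$ and $\tau_{wj}^2\le\tau_{wj}$. The same argument bounds the sum over $w,j$ by $\lambda^2e^{2\lambda}$. Adding the two moments proves Eq. (8).

**Blockaded probe.** Now $b_{j\alpha}=|0\rangle\langle j\alpha|$, so photon creation and absorption alternate on each branch. The probe expectation is the product of contractions between consecutive vertices. Equation (S3) therefore holds under three restrictions:

- No pair joins the two branches.
- Pairs on the same branch occupy disjoint time intervals.
- Forward pairs precede $s$ in time, and backward pairs precede $t$.

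The first two restrictions shrink the integration domain. The third multiplies $v(s)$ and $u(t)$ by indicator functions, which preserves their norm bounds. Equation (7) follows as before, and Eq. (8) follows from $X_j^2=X_j$.

### A.3 Lossy resonators and imperfect detection

Let tone $j$ continuously drive a linear resonator of linewidth $\kappa$ with squared coupling $\lambda\tau_{wj}/[t_pT\coth(\kappa T/4)]$. Let $X_j$ count all emitted photons, including the ring-down. A resonator and its output line form a Lorentzian continuum of linear modes, so Eq. (S3) holds with

$$
h(t,s)=\frac{e^{-\kappa|t-s|/2}}{t_pT\coth(\kappa T/4)}.
$$

Property (i) follows from $\sum_ne^{-\kappa|u+nT|/2}\le\coth(\kappa T/4)$. Property (ii) follows from Plancherel's theorem, Cauchy–Schwarz and the Poisson sum

$$
\sum_j\frac{\kappa}{(\omega-\omega_j)^2+\kappa^2/4}=T\sum_ne^{-\kappa|n|T/2}e^{inT(\omega-\omega_0)}\le T\coth(\kappa T/4).
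$$

Equations (7)–(10) thus hold for the broadened spectrum $s_j=\iint C_j(t,s)\langle A^\dagger(t)A(s)\rangle\,dt\,ds$.

A known detection efficiency $\chi$ is corrected by dividing the counts by $\chi$. This multiplies the right side of Eq. (8) by at most $1/\chi$. Independent dark counts of known mean can be subtracted. If their variance is $\delta$ per tone and shot, they add at most $2K\delta$ to the summed variance of the in-band counts. The scaling of Eq. (10) is preserved when $\delta=O(\lambda_0/(r^2K))$.

## B. Extrapolation and shot count

Chebyshev nodes with weighted shot allocation are standard in extrapolation [16]. Our nodes are adapted to a counting variance proportional to $\lambda$.

Write $x_k=\cos[k\pi/(2r-1)]$, so that $\lambda_k=\lambda_0x_k^2$. The Lagrange weights for evaluation at zero are

$$
\gamma_k=\prod_{l\ne k}\frac{x_l^2}{x_l^2-x_k^2},
$$

and $\gamma_k$ has sign $(-1)^{r-1-k}$. The estimator is $\hat s_j=\sum_k(\gamma_k/\lambda_k)\sum_w\overline X_{wjk}$, where the bar denotes the sample mean at position $w$ and strength $\lambda_k$.

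Let $\mathsf T$ be the Chebyshev polynomial of degree $2r-1$. Then $\mathsf T(x)/x$ is a polynomial of degree $r-1$ in $x^2$. It equals $(-1)^k/x_k$ at $x_k$, and $(-1)^{r-1}(2r-1)$ at zero. Extrapolation is exact for this polynomial, so

$$
\sum_k|\gamma_k|/x_k=2r-1. \tag{S4}
$$

**Bias.** Equation (7) gives $\|d^rQ/d\lambda^r\|_1\le2^re$ on $[0,1/2]$. The identity $\prod_{k=1}^{r-1}\cos[k\pi/(2r-1)]=2^{1-r}$ gives $\prod_k\lambda_k=4^{1-r}\lambda_0^r$. We apply the Lagrange remainder formula to $\sum_j\pm Q_j$, for every choice of signs, and obtain

$$
\sum_j|\mathbb E\hat s_j-s_j|\le\frac{2^re}{r!}\prod_k\lambda_k=\frac{4e}{r!}\Big(\frac{\lambda_0}2\Big)^r.
$$

**Variance.** At each position, use $S_k=\lceil S|\gamma_k|/((2r-1)x_k)\rceil$ shots at strength $\lambda_k$. Equation (S4) gives $\sum_kS_k\le S+r$. Since $(1+\lambda)e^{2\lambda}<4.1$ for $\lambda\le1/2$, independence of the shots and Eq. (8) give

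$$
\sum_j\mathrm{Var}\,\hat s_j\le4.1\sum_k\frac{\gamma_k^2}{\lambda_kS_k}\le\frac{4.1\,(2r-1)^2}{\lambda_0S}.
$$

Cauchy–Schwarz over the $K$ bins proves Eq. (9). The same proof applies with $O$, because $|o|\le1$.

**Shot count.** Taking $S=17(2r-1)^2K/(\lambda_0\epsilon^2)$ makes the statistical term at most $\epsilon/2$. The total $(3K/m)(S+r)$ then obeys Eq. (10).

With the choices of $m$ and $\lambda_0$ in Sec. III A, the blockaded probe has $2m\le D$ outcomes and $\|B\|^2\le\nu K/(qT^2)=g^2$. Moreover,

$$
\frac K{m\lambda_0}=\max\Big\{\frac{2K}m,\frac1\nu\Big\}\le6\max\Big\{1,\frac1\nu,\frac KD\Big\}.
$$

This proves the upper bound in Eq. (4).

## C. Lower bounds

Sections C.1 and C.2 follow the Fisher-information approach to estimation with limited communication [17]. We include the proofs for completeness. Both families of systems use the weights

$$
p_{2l}=\frac{1+\theta_l}K,\qquad p_{2l+1}=\frac{1-\theta_l}K,\qquad \theta\in[-\tfrac12,\tfrac12]^{K/2}.
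$$

### C.1 From Fisher information to shots

Suppose that each shot, conditioned on earlier records, has a Fisher matrix of trace at most $\mathcal F$ for all $\theta$. We show that any estimator with $\mathbb E\|\hat p-p\|_1\le\epsilon'\le1/20$ for all $\theta$ requires

$$
M\ge\frac K{16\,\mathcal F\,\epsilon'^2}. \tag{S5}
$$

Draw the $\theta_l$ independently from the density $2\cos^2(\pi\theta_l)$, whose Fisher information is $4\pi^2$. Let $\varrho$ be the posterior density of $\theta_l$, given all records and the other coordinates, and put $J_l=\int\varrho'^2/\varrho$. Since $\varrho$ vanishes at the endpoints,

$$
\max\varrho\le\tfrac12\int|\varrho'|\le\tfrac12\sqrt{J_l}.
$$

A density bounded by $b$ has mean distance at least $1/(4b)$ from any point. The conditional error of any estimate of $\theta_l$ is therefore at least $1/(2\sqrt{J_l})$.

By the chain rule for Fisher information, $\sum_l\mathbb EJ_l\le M\mathcal F+4\pi^2(K/2)$. Set $\hat\theta_l=K(\hat p_{2l}-\hat p_{2l+1})/2$. Jensen's inequality gives

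$$
\epsilon'\ge\frac2K\sum_l\mathbb E|\hat\theta_l-\theta_l|\ge\frac1{2\sqrt{2M\mathcal F/K+4\pi^2}}.
$$

Since $4\pi^2\le1/(8\epsilon'^2)$, Eq. (S5) follows.

### C.2 Limit set by the readout

Take an empty two-level site with $H=a^\dagger a\otimes\sum_j\omega_j|j\rangle\langle j|$, and an environment in the state $\sum_jp_j|j\rangle\langle j|$. Equation (2) gives $s_j=p_j$.

Any record $y$ has distribution $P(y)=\sum_jp_jP(y|j)$, where $P(y|j)$ does not depend on $\theta$. Using $p_j\ge1/(2K)$, the Fisher trace is

$$
\sum_{y,l}\frac{[P(y|2l)-P(y|2l+1)]^2}{K^2P(y)}\le\frac2K\sum_y\frac{\sum_jP(y|j)^2}{\sum_jP(y|j)}\le\frac2K\sum_y\max_jP(y|j)\le\frac{2\min\{D,K\}}K.
$$

For continuous records, the sums over $y$ become integrals and $D=\infty$. Equation (S5) now gives Eq. (12).

### C.3 Limit set by the coupling

**The chain.** Label spectral lines by $k=(j,n)$ with $|n|<q$, and define their frequencies and positive amplitudes by

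$$
\Omega_k=\omega_j+\frac{n\eta}{8q},\qquad f_k^2=\frac{p_j}q\Big(1-\frac{|n|}q\Big).
$$

The frequencies are distinct, and $\sum_kf_k^2=1$. The Lanczos procedure for $\mathrm{diag}(\Omega_k)$, started from $f$, therefore produces a real tridiagonal matrix of full size. Its entries are the on-site energies and tunnelings of a hard-core chain with $(2q-1)K$ sites. After a Jordan–Wigner transformation,

$$
H=\sum_k\Omega_kc_k^\dagger c_k,\qquad A=a_1^\dagger=\sum_kf_kc_k^\dagger.
$$

We take $\psi$ to be the vacuum.

By Eq. (2), $s=\mathsf Gp$ for a known nonnegative matrix $\mathsf G$. Its column sums are at most one, and its diagonal entries are at least $\mathrm{sinc}^2(\pi/8)>0.94$. Thus $\|1-\mathsf G\|_{1\to1}\le0.12$. An estimate of $s$ with error $\epsilon\le1/25$ therefore gives an estimate of $p$ with error at most $\epsilon'=1.14\,\epsilon<1/20$.

The amplitude $f_k$ depends only on $\theta_l$ with $l=\lfloor j/2\rfloor$. Writing $\partial_l=\partial/\partial\theta_l$, we have

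$$
f_k^2\le\frac3{2qK},\qquad(\partial_lf_k)^2\le\frac1{2qK},\qquad f_k\,\partial_lf_k=(-1)^j\,\frac{1-|n|/q}{2qK}. \tag{S6}
$$

Equation (S1) applies to the $\Omega_k$ with $P=8t_p$. We also note that $g^2t_p^2=\nu qK$.

**Exact derivative of the state.** Purify the probe, defer its measurements, and absorb its controls into the interaction picture. This preserves $\|B(t)\|\le g$, and

$$
V(t)=\sum_kf_k\big[e^{i\Omega_kt}c_k^\dagger B^\dagger(t)+\mathrm{h.c.}\big].
$$

In this representation, the initial state $\Psi_0$, the number $N$ and the final measurement are all independent of $\theta$. The classical Fisher information is at most the quantum Fisher information [18], so its trace is at most $4\sum_l\|\partial_lU\Psi_0\|^2$.

Let $\Pi=(-1)^N$, $d_k=\Pi c_k$ and $\beta=\Pi B$. The $d_k$ obey the canonical anticommutation relations and annihilate $\Psi_0$. Since $B$ commutes with all lattice operators,

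$$
c_kB=\beta d_k,\qquad\{d_k,\beta^\dagger\}=0,\qquad[V(t),d_k]=-f_ke^{i\Omega_kt}\beta^\dagger.
$$

From here on, $d_k(t)$ and $\beta(t)$ denote operators conjugated by the full propagator $U(t)$. They satisfy $\|\beta(t)\|\le g$ and

$$
d_k(t)=d_k-if_k\int_0^te^{i\Omega_ks}\beta^\dagger(s)\,ds. \tag{S7}
$$

Duhamel's formula reads

$$
iU^\dagger\partial_lU=\sum_k\partial_lf_k\int dt\,\big[e^{i\Omega_kt}d_k^\dagger(t)\beta^\dagger(t)+e^{-i\Omega_kt}\beta(t)d_k(t)\big].
$$

Substituting Eq. (S7) gives

$$
iU^\dagger\partial_lU\,\Psi_0=\sum_k(\partial_lf_k)\,d_k^\dagger\xi_k+i\sum_k(f_k\partial_lf_k)\,\zeta_k, \tag{S8}
$$

where

$$
\xi_k=\int dt\,e^{i\Omega_kt}\beta^\dagger(t)\Psi_0,\qquad\zeta_k=\iint dt\,ds\;\mathrm{sgn}(t-s)\,e^{i\Omega_k(t-s)}\beta(s)\beta^\dagger(t)\Psi_0.
$$

No expansion in $g$ has been made.

**First term.** Equation (S1) gives $\sum_k\|\xi_k\|^2\le8g^2t_p^2=8\nu qK$. Equation (S7) and the relation $\{d_{k'}(t),\beta^\dagger(t)\}=0$ give

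$$
d_{k'}\xi_k=if_{k'}\iint_{s<t}dt\,ds\;e^{i\Omega_kt+i\Omega_{k'}s}\{\beta^\dagger(s),\beta^\dagger(t)\}\Psi_0.
$$

Applying Eq. (S1) in both variables,

$$
\sum_{k,k'}\|d_{k'}\xi_k\|^2\le\frac3{2qK}\,(8t_p)^2\,\frac{t_p^2}2\,(2g^2)^2=192\,\nu^2qK.
$$

The anticommutation relations imply

$$
\langle d_k^\dagger\xi_k|d_{k'}^\dagger\xi_{k'}\rangle=\delta_{kk'}\|\xi_k\|^2-\langle d_{k'}\xi_k|d_k\xi_{k'}\rangle.
$$

Each $k$ belongs to exactly one $l$, so Eq. (S6) and Cauchy–Schwarz yield

$$
\sum_l\Big\|\sum_k(\partial_lf_k)\,d_k^\dagger\xi_k\Big\|^2\le\frac{8\nu qK+192\nu^2qK}{2qK}=4\nu+96\nu^2. \tag{S9}
$$

**Second term.** With $u=t-s$, write $\zeta_k=\int_{-t_p}^{t_p}e^{i\Omega_ku}R(u)\,du$, where $\|R(u)\|\le g^2t_p$. By Eq. (S6), the second sum in Eq. (S8) equals $(Z_{2l}-Z_{2l+1})/(2qK)$, with

$$
Z_j=\int_{-t_p}^{t_p}e^{i\omega_ju}\,F_q\Big(\frac{\eta u}{8q}\Big)R(u)\,du.
$$

On this range, $\sin x\ge2x/\pi$ gives $F_q(\eta u/8q)\le q\min\{1,16T^2/u^2\}$. We split the range into intervals of length $T$, apply Eq. (S1) to each, and add the results by the triangle inequality:

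$$
\Big(\sum_j\|Z_j\|^2\Big)^{1/2}\le2qTg^2t_p\Big(5+\sum_{n\ge5}\frac{16}{n^2}\Big)\le18\,\nu qK.
$$

Therefore

$$
\sum_l\Big\|\frac{Z_{2l}-Z_{2l+1}}{2qK}\Big\|^2\le162\,\nu^2. \tag{S10}
$$

**Conclusion.** Equations (S8)–(S10) give

$$
\mathcal F\le8\,(4\nu+96\nu^2+162\nu^2)=32\nu+2064\nu^2,
$$

which is Eq. (13). If $\nu\le1/64$, then $\mathcal F\le65\nu$, and Eq. (S5) with $\epsilon'=1.14\,\epsilon$ gives $M\ge K/(1352\,\nu\epsilon^2)$. If $\nu>1/64$, Eq. (12) gives $M\ge K/(32\epsilon^2)\ge K/(2048\,\nu\epsilon^2)$. Combined with Eq. (12), this proves the lower bound in Eq. (4).
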